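# A short proof of the Achar–Chatterjee theorem on parity sheaves on Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Chatterjee studied the stratification of a Grassmannian defined by a sum of orthogonal and symplectic forms. They proved that it carries a parity sheaf for every orbit and every equivariant local system, and that the hypercohomology of these sheaves satisfies parity vanishing. We give a short proof in the same generality, without resolving the orbit closures. One induction treats stalks and hypercohomology together, and it also gives parity vanishing on every sub-Grassmannian.

## 1. Introduction

### The theorem

Let $B=B_1\oplus\dots\oplus B_m$ be a finite-dimensional complex vector space. Each $B_i$ is nonzero and has a nondegenerate symmetric or skew-symmetric form. Write $\mathrm{Iso}(B_i)$ for its isometry group and $\mathrm{Iso}^\circ(B_i)$ for the identity component, which is $\mathrm{SO}(B_i)$ or $\mathrm{Sp}(B_i)$. Put $B_{\le i}=B_1\oplus\dots\oplus B_i$ and $B_{<i}=B_{\le i-1}$, and define
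$$
U=\{g\in \mathrm{GL}(B):(g-1)B_i\subset B_{<i}\text{ for all }i\},
\qquad
Q=\Big(\prod_i \mathrm{Iso}^\circ(B_i)\Big)\ltimes U .
$$
We stratify the Grassmannian $\mathrm{Gr}_k(B)$ by $Q$-orbits. All varieties carry the classical topology.

Let $\Bbbk$ be a field, or more generally a complete local principal ideal domain, in which $2$ is invertible. A graded $\Bbbk$-module is *even and free* if it vanishes in odd degrees and is free of finite rank in each even degree. A *local system* means a $Q$-equivariant local system of free $\Bbbk$-modules of finite rank.

Following [JMW], a complex in $D^b_Q(\mathrm{Gr}_k(B),\Bbbk)$ is *even* if it and its Verdier dual have even and free stalks. A *parity complex* is a sum $\mathcal F\oplus\mathcal G[1]$ with $\mathcal F$ and $\mathcal G$ even.

**Theorem.** *Let $\mathcal O\subset \mathrm{Gr}_k(B)$ be a $Q$-orbit and $\mathcal L$ an indecomposable local system on $\mathcal O$.*

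**(a)** *There is an indecomposable parity complex $\mathcal E(\mathcal O,\mathcal L)$, unique up to isomorphism, whose support is $\overline{\mathcal O}$ and whose restriction to $\mathcal O$ is $\mathcal L[\dim\mathcal O]$.*

**(b)** *For every linear subspace $N\subset B$, the hypercohomology*
$$\mathsf H^\bullet\big(\mathrm{Gr}_k(N),\,\mathcal E(\mathcal O,\mathcal L)[-\dim \mathcal O]\big)$$
*is even and free. So is $\mathsf H^\bullet(\mathrm{Gr}_k(N),\mathcal G)$ for every even complex $\mathcal G$.*

For decomposable $\mathcal L$ one takes direct sums.

### Previous work and what is new

Part (a), and part (b) for $N=B$, are the main theorem of Achar and Chatterjee [AC, Theorem 8.2 and Corollary 8.3]. Theirs is the only earlier proof I know. It has four steps:

1. Construct a resolution of $\overline{\mathcal O}$, and a larger variety $\widehat X$ over it that records up to five subspaces for each $B_i$.
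2. Construct affine pavings of degenerate isotropic Grassmannians that are compatible with a given flag (Lemmas 2.1 and 2.3). Use them to pave the fibres of $\widehat X$ in four stages, through two more auxiliary varieties (Lemmas 6.4, 6.5, 7.3 and 7.4).
3. Treat the cohomology of $\widehat X$ separately, using simple connectivity and the Serre spectral sequence.
4. Identify the local systems using homotopy exact sequences.

The new contributions here are a simpler proof and part (b) for arbitrary $N$. They come from two changes.

**We do not record radicals.** The resolution in [AC] bounds the rank of a form by choosing a subspace of its radical. This imposes orthogonality conditions between the chosen subspaces, which complicate the fibres. But a large isotropic subspace already bounds the rank, and such subspaces are needed anyway to produce the local systems. We keep only these. The result is a smooth projective variety $Z$ with a map $f:Z\to\mathrm{Gr}_k(B)$.

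**We strengthen the induction hypothesis.** We show that $f^{-1}(\mathrm{Gr}_k(N))$ is built from even-dimensional cells for every subspace $N$. This statement passes directly from $m-1$ to $m$, with no compatibility conditions on the cells. Taking $\dim N=k$ gives the stalks, and taking $N=B$ gives the hypercohomology. Thus one short argument, Proposition 3, replaces steps 2 and 3. Step 4 becomes a determinant check.

Several ideas are borrowed. Obtaining parity sheaves as summands of a proper direct image is the method of [JMW]. Detecting sign local systems by the two families of Lagrangians, after adding a line when the rank is odd, is from [AC]. Describing rank conditions by isotropic subspaces is classical; see for example [Tu]. No result of [AC] is used.

### Results quoted

Besides the standard formalism of equivariant sheaves, we use three sets of known facts. If $W$ has a symmetric or skew-symmetric form, possibly degenerate, $\mathrm{IG}_a(W)$ denotes the variety of its $a$-dimensional isotropic subspaces.

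**(F1) Classical groups.** Let $V$ be nondegenerate.

- Every isometry between subspaces of $V$ extends to $V$ (Witt's theorem). Hence $\mathrm{IG}_a(V)$, if nonempty, is homogeneous under $\mathrm{Iso}(V)$.
- The varieties $\mathrm{IG}_a(V)$ and the ordinary Grassmannians are paved by Schubert cells.
- The stabilizer of an isotropic subspace $R$ maps onto $\mathrm{GL}(R)\times \mathrm{Iso}(R^\perp/R)$ with unipotent kernel.
- If $V$ is symmetric of dimension $2a>0$, the variety $\mathrm{IG}_a(V)$ of Lagrangians has two components. Isometries of determinant $-1$ exchange them.

**(F2) Classifying spaces** [Bo, MS]. Since $2$ is invertible, $\mathsf H_G^\bullet(\mathrm{pt},\Bbbk)$ is a polynomial ring on generators of even degree when $G$ is a product of general linear, special orthogonal and symplectic groups.

**(F3) Uniqueness of parity sheaves** [JMW, §2.1 and Theorem 2.12]. Suppose there are finitely many orbits, and $\mathsf H^\bullet_Q(\mathcal O,\mathcal L)$ is even and free for every orbit $\mathcal O$ and local system $\mathcal L$. Then every parity complex is a finite sum of indecomposable ones. An indecomposable parity complex has support the closure of one orbit. Its restriction to that orbit is a shift of an indecomposable local system, and this restriction determines it up to isomorphism.

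## 2. Orbits and local systems

For $H\subset B$, let $\mathrm{gr}_iH\subset B_i$ be the projection of $H\cap B_{\le i}$. The *type* of $H$ is the list $(k_i,r_i)_{1\le i\le m}$, where $k_i=\dim \mathrm{gr}_iH$ and $r_i$ is the rank of the form on $\mathrm{gr}_iH$. Call $H$ *split* if $H=\bigoplus_i\mathrm{gr}_iH$.

**Lemma 1.**

**(a)** *Every $Q$-orbit contains a split subspace. The set of subspaces of a given type is a finite union of $Q$-orbits, each open in that set.*

**(b)** *Let $H=\bigoplus K_i$ be split, with $K_i\subset B_i$. Let $S\subset Q$ be its stabilizer, and put $E_i=K_i/\operatorname{rad}K_i$. Then $S^\circ$ is the kernel of*
$$\delta:S\to\{\pm1\}^m,\qquad g\mapsto(\det g|_{E_i})_i .$$
*Modulo a normal unipotent subgroup, $S^\circ$ is a product of general linear, special orthogonal and symplectic groups.*

*Proof.* (a) Given $H$, choose linear sections $B_i\to B_{\le i}$ of the projections that send $\mathrm{gr}_iH$ into $H$. Together they form an element of $U$ carrying $\bigoplus\mathrm{gr}_iH$ to $H$. Subspaces of $B_i$ with the same dimension and rank are isometric. By Witt's theorem, the subspaces of a given type therefore form one orbit of $\big(\prod\mathrm{Iso}(B_i)\big)\ltimes U$. The identity component of this group is $Q$, so the connected components of that orbit are $Q$-orbits.

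(b) Since $H$ is split, $S$ maps onto $\prod_i\mathrm{Stab}_{\mathrm{Iso}^\circ(B_i)}(K_i)$ with unipotent kernel. Unipotent groups are connected, so we may assume $m=1$ and drop the index.

Put $R=\operatorname{rad}K$, and let $E'$ be the orthogonal complement of $E$ in $R^\perp/R$. Under the surjection in (F1), the stabilizer of $K$ in $\mathrm{Iso}(B)$ is the preimage of
$$\mathrm{GL}(R)\times\mathrm{Iso}(E)\times\mathrm{Iso}(E').$$
As $B/R^\perp\cong R^*$, its elements satisfy $\det g=\det g|_E\cdot\det g|_{E'}$. So $\ker\delta$ is the preimage of $\mathrm{GL}(R)\times\mathrm{Iso}^\circ(E)\times\mathrm{Iso}^\circ(E')$. It is connected and of finite index in $S$, hence equals $S^\circ$. ∎

Let $\mathcal O$ be the orbit of this split $H$, and put $\Gamma=S/S^\circ$. Local systems on $\mathcal O$ correspond to representations of $\Gamma$ on free $\Bbbk$-modules of finite rank. By Lemma 1, $\Gamma$ is an elementary abelian $2$-group, so the ring $\Bbbk[\Gamma]$ is a product of copies of $\Bbbk$. Therefore
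$$
\text{every indecomposable local system on $\mathcal O$ is a summand of }\Bbbk[\Gamma]. \tag{1}
$$

The local system $\Bbbk[\Gamma]$ is the direct image of the constant sheaf under $Q/S^\circ\to\mathcal O$. Its equivariant cohomology is $\mathsf H^\bullet_{S^\circ}(\mathrm{pt},\Bbbk)$. This is even and free by Lemma 1(b) and (F2), because unipotent groups are contractible. By (1), the same holds for every local system. So the hypotheses of (F3) are satisfied.

## 3. Cellular varieties

Call a variety *cellular* if it has a finite filtration by closed subsets, starting from $\varnothing$, whose successive differences are homeomorphic to complex affine spaces. The empty variety is allowed. A projective cellular variety has even and free cohomology, by the long exact sequences of compactly supported cohomology.

We use two closure properties.

- If a variety has a finite closed filtration with cellular differences, it is cellular.
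- A topological fibre bundle with cellular base and cellular fibres is cellular. Indeed, the bundle is trivial over each cell of the base, since the cell is contractible.

We also use the usual description of subspaces as graphs. A subspace $P\subset M'\oplus M''$ is the same as a triple
$$
P'\subset M',\qquad D\subset M'',\qquad \varphi\in\operatorname{Hom}(D,M'/P'). \tag{2}
$$
Here $P'=P\cap M'$, the space $D$ is the projection of $P$, and $P/P'$ is the graph of $\varphi$. The conditions $\dim D\le j$ give a closed filtration of $\mathrm{Gr}_c(M'\oplus M'')$. By (2), the piece $\dim D=j$ is a vector bundle over $\mathrm{Gr}_{c-j}(M')\times\mathrm{Gr}_j(M'')$.

**Lemma 2.** *The variety $\mathrm{IG}_c(W)$ is cellular, even if the form on $W$ is degenerate.*

*Proof.* Write $W=\operatorname{rad}W\oplus W''$ and apply (2). Then $P$ is isotropic exactly when $D$ is. So the piece $\dim D=j$ is a vector bundle over $\mathrm{Gr}_{c-j}(\operatorname{rad}W)\times\mathrm{IG}_j(W'')$. This base is cellular by (F1). ∎

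## 4. The variety $Z$

Fix an orbit $\mathcal O$ of type $(k_i,r_i)$, and put
$$d_i=k_1+\dots+k_i,\qquad a_i=k_i-\lfloor r_i/2\rfloor .$$
If $r_i$ is even, let $T_i=0$. If $r_i$ is odd, then $B_i$ is symmetric, and we let $T_i=\mathbb C$ with the form $(x,y)\mapsto xy$. Let $V_i=B_i\oplus T_i$ be the orthogonal sum, and let
$$p_i:B_{\le i}\oplus T_i\to V_i$$
be the projection, whose kernel is $B_{<i}$.

Define $Z$ to be the projective variety of sequences $(A_i,P_i,H_i)_{1\le i\le m}$ with
$$
A_i\in\mathrm{IG}_{a_i}(V_i),\qquad
P_i\in\mathrm{Gr}_{d_{i-1}+a_i}(B_{\le i}\oplus T_i),\qquad
H_i\in\mathrm{Gr}_{d_i}(B_{\le i}),
$$
subject to
$$
H_{i-1}\subset P_i\subset H_i\oplus T_i,\qquad p_i(P_i)\subset A_i, \tag{3}
$$
where $H_0=0$. In particular $H_{i-1}\subset H_i$. Let $f:Z\to\mathrm{Gr}_k(B)$ send such a sequence to $H_m$.

Let $Q$ act trivially on $T_i$, and on $V_i$ through $\mathrm{Iso}^\circ(B_i)$. Then the maps $p_i$ are equivariant, so $Q$ acts on $Z$ and $f$ is equivariant.

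Since $A_i$ is isotropic, the condition $p_i(P_i)\subset A_i$ forces $P_i\cap T_i=0$. Hence $P_i$ projects isomorphically onto a subspace $\bar P_i\subset B_{\le i}$, and $P_i\subset H_i\oplus T_i$ means $\bar P_i\subset H_i$. We can thus build a point of $Z$ by choosing all the $A_i$, and then choosing $P_1,H_1,P_2,H_2,\dots$ in turn with
$$H_{i-1}\subset P_i\subset B_{<i}\oplus A_i,\qquad \bar P_i\subset H_i\subset B_{\le i}.$$
So $Z$ is a tower of Grassmann bundles over $\prod_i\mathrm{IG}_{a_i}(V_i)$. In particular, it is smooth of pure dimension.

**Proposition 3.** *For every subspace $N\subset B$, the projective variety $Z_N=f^{-1}(\mathrm{Gr}_k(N))$ is cellular.*

*Proof.* We use induction on $m$. For $m=0$ the variety is a point.

Let $Z'$ be the variety defined by the first $m-1$ indices, and put $N'=N\cap B_{<m}$. Choose a decomposition
$$N\oplus T_m=N'\oplus W .$$
The kernel of $p_m$ on $N\oplus T_m$ is $N'$. So $p_m$ identifies $W$ with a subspace of $V_m$, and we give $W$ the restricted form.

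At a point of $Z_N$ we have $H_{m-1}\subset N'$ and $P_m\subset N'\oplus W$. Describe $P_m$ by a triple $(P',D,\varphi)$ as in (2). The conditions (3) for $i=m$ become
$$H_{m-1}\subset P',\qquad D\subset A_m,\qquad \bar P_m\subset H_m .$$

It suffices to show that the piece of $Z_N$ where $\dim D=j$ is cellular, for each $0\le j\le a_m$. A point of this piece is given by the following successive choices.

| | Choice | Space of choices |
|---|---|---|
| 1 | $(A_i,P_i,H_i)_{i<m}$ with $H_{m-1}\subset N'$ | $Z'_{N'}$ |
| 2 | isotropic $D\subset W$ | $\mathrm{IG}_j(W)$ |
| 3 | isotropic $A_m$ with $D\subset A_m\subset V_m$ | $\mathrm{IG}_{a_m-j}(D^\perp/D)$, with $D^\perp$ taken in $V_m$ |
| 4 | $P'$ with $H_{m-1}\subset P'\subset N'$ | $\mathrm{Gr}_{a_m-j}(N'/H_{m-1})$ |
| 5 | $\varphi$ | $\operatorname{Hom}(D,N'/P')$ |
| 6 | $H_m$ with $\bar P_m\subset H_m\subset N$ | $\mathrm{Gr}_{k_m-a_m}(N/\bar P_m)$ |

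The first space is cellular by induction. The others are cellular by Lemma 2 and (F1), or are vector spaces.

Each step is a fibre bundle over the preceding choices. Step 2 is a product, steps 4 and 6 are Grassmann bundles, and step 5 is a vector bundle. Step 3 is pulled back from
$$\{(D,A)\in \mathrm{IG}_j(V_m)\times\mathrm{IG}_{a_m}(V_m):D\subset A\}\longrightarrow\mathrm{IG}_j(V_m).$$
This map is locally trivial because it is $\mathrm{Iso}(V_m)$-equivariant and its base is homogeneous. Hence the piece is cellular. ∎

**Proposition 4.** *The orbit $\mathcal O$ is an open subset of $f(Z)$. If $H\in\mathcal O$ is split with stabilizer $S$, then $\Gamma=S/S^\circ$ acts freely on the set of connected components of $f^{-1}(H)$.*

*Proof.* A point of $f^{-1}(H)$ has $H_i\subset H\cap B_{\le i}$. So $\dim (H\cap B_{\le i})\ge d_i$ on $f(Z)$, and the condition
$$\dim(H\cap B_{\le i})=d_i\quad\text{for all }i \tag{4}$$
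is open on $f(Z)$.

Let $H\in\mathrm{Gr}_k(B)$ be any subspace satisfying (4), and put $K_i=\mathrm{gr}_iH$. In the fibre over $H$ we must have $H_i=H\cap B_{\le i}$. The map $p_i$ then identifies $(H_i\oplus T_i)/H_{i-1}$ with $K_i\oplus T_i$. Since $\dim P_i/H_{i-1}=a_i=\dim A_i$, condition (3) says exactly that $P_i/H_{i-1}$ corresponds to $A_i$. Therefore
$$f^{-1}(H)\cong\prod_i\mathrm{IG}_{a_i}(K_i\oplus T_i), \tag{5}$$
equivariantly for the stabilizer of $H$.

Let $E_i=K_i/\operatorname{rad}K_i$, and let $\rho_i=\dim E_i$ be the rank of $K_i$. The space $E_i\oplus T_i$ is nondegenerate. So an isotropic subspace of $K_i\oplus T_i$ has dimension at most
$$(k_i-\rho_i)+\tfrac12(\rho_i+\dim T_i)=a_i+\tfrac12(r_i-\rho_i).$$
Equality holds exactly for the preimages of Lagrangians (half-dimensional isotropic subspaces) of $E_i\oplus T_i$. This has two consequences.

- If the fibre (5) is nonempty, then $\rho_i\le r_i$ for all $i$.
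- If $\rho_i=r_i$ for all $i$, the fibre is the product of the varieties of Lagrangians in the even-dimensional spaces $E_i\oplus T_i$. In particular it is nonempty.

Thus the subspaces of type $(k_i,r_i)$ form the subset of $f(Z)$ where (4) holds and $\rho_i\ge r_i$ for all $i$. This subset is open, because $K_i$ varies continuously on the locus (4) and rank is lower semicontinuous. By Lemma 1(a), $\mathcal O$ is open in $f(Z)$.

Finally, let $H\in\mathcal O$ be split and $g\in S\setminus S^\circ$. By Lemma 1(b), $\det g|_{E_i}=-1$ for some $i$. Then $E_i$ is nonzero and symmetric, and $g$ has determinant $-1$ on $E_i\oplus T_i$. By (F1), $g$ exchanges the two components of the $i$-th factor of (5). So it preserves no component of the product. ∎

## 5. Proof of the theorem

Let $\mathcal F=Rf_*\Bbbk_Z\in D^b_Q(\mathrm{Gr}_k(B),\Bbbk)$. By proper base change and Proposition 3,
$$\mathsf H^\bullet(\mathrm{Gr}_k(N),\mathcal F)=\mathsf H^\bullet(Z_N,\Bbbk)\quad\text{is even and free for every }N\subset B. \tag{6}$$
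Taking $\dim N=k$ shows that the stalks of $\mathcal F$ are even and free. Since $Z$ is smooth and $f$ is proper, the Verdier dual of $\mathcal F$ is $\mathcal F[2\dim Z]$. So $\mathcal F$ is even.

Let $H\in\mathcal O$ be split. The local system $\mathcal H^0(\mathcal F)|_{\mathcal O}$ corresponds to the $\Gamma$-module $\mathsf H^0(f^{-1}(H),\Bbbk)$. By Proposition 4, this is a nonzero free $\Bbbk[\Gamma]$-module. By (1), it has $\mathcal L$ as a summand. Hence $\mathcal F$ has an indecomposable summand $\mathcal F_0$ such that $\mathcal L$ is a summand of $\mathcal H^0(\mathcal F_0)|_{\mathcal O}$.

By (F3), the support of $\mathcal F_0$ is the closure of an orbit $\mathcal O'$. We have $\mathcal O\subset\overline{\mathcal O'}\subset f(Z)$. Since $\mathcal O$ is open in $f(Z)$, it meets $\mathcal O'$, and so $\mathcal O'=\mathcal O$. By (F3) again, $\mathcal F_0|_{\mathcal O}$ is a shift of an indecomposable local system. It must therefore be $\mathcal L$, placed in degree $0$. Thus
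$$\mathcal E(\mathcal O,\mathcal L):=\mathcal F_0[\dim\mathcal O]$$
has the properties in (a), and it is unique by (F3).

The module $\mathsf H^\bullet(\mathrm{Gr}_k(N),\mathcal F_0)$ is a summand of (6), so it is even and free. This is the first claim of (b). By (F3), every even complex is a finite sum of even shifts of complexes $\mathcal E(\mathcal O,\mathcal L)[-\dim\mathcal O]$, for various $\mathcal O$ and $\mathcal L$. This gives the second claim. ∎

**Example.** Take $m=1$, $B=\mathbb C^2$ symmetric, and $k=r_1=1$. The orbit $\mathcal O\cong\mathbb C^\times$ is $\mathbb P^1$ minus the two isotropic lines. Here $Z$ is the conic of isotropic lines in $B\oplus\mathbb C$, and $f:Z\to\mathbb P^1$ is the double cover branched at the two missing points. So $\mathcal F$ is the sum of the constant sheaf and the sign local system extended by zero. Shifted by $[1]$, these are the two parity sheaves attached to $\mathcal O$.
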